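\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{(\roman{enumi})}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Ha}{\mathbb{H}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\bL}{\mathbf{L}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\ord}{\operatorname{ord}}

\begin{document}

\title{Sasaki-Einstein submanifolds of 3-Sasakian manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A quasi-regular Sasaki-Einstein 5-manifold is associated to every simply connected 3-Sasakian 7-manifold $\cS$ with a nowhere vanishing infinitesimal automorphism. It is the zero set of two components of the moment map, it is diffeomorphic to $\#(2k+1)(S^2\times S^3)$ where $k=b_2(\cS)$, and it determines $\cS$. This removes the toric hypothesis from a theorem of C. van Coevering, and it applies to infinitely many non-toric manifolds. We then remove the restriction on the dimension in the toric case. For every $n\geq 3$, a simply connected toric 3-Sasakian $(4n-1)$-manifold contains a Sasakian submanifold of codimension two which admits a Sasaki-Einstein metric and from which it can be recovered.
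\end{abstract}

\maketitle

\section{Introduction}

The correspondence between 3-Sasakian 7-manifolds and Sasaki-Einstein 5-manifolds found by C. van Coevering~\cite{vC1,vC2} is extended here to non-toric manifolds and to higher dimensions. Let $\cS$ be a compact connected 3-Sasakian manifold of dimension $4n-1\geq 7$, with contact forms $\eta^1,\eta^2,\eta^3$. An \emph{infinitesimal automorphism} is a Killing field $K$ preserving each $\eta^a$. It defines a subset
\begin{equation}\label{eq:M}
M=\{x\in\cS:\ \eta^2(K)=\eta^3(K)=0\},
\end{equation}
whose image in the twistor space $\cZ$ is a divisor $X$ of the contact line V-bundle $\bL$. With $\mathcal{M}$ the quaternionic K\"ahler base, the spaces are related as follows.
\[
\begin{array}{ccc}
M&\hookrightarrow&\cS\\
\downarrow&&\downarrow\\
X&\hookrightarrow&\cZ\\
&&\downarrow\\
&&\mathcal{M}
\end{array}
\]

One calls $\cS$ \emph{toric} if its automorphism group contains $T^n$. Van Coevering proved the next theorem for toric $\cS$, in which case a generic element of the Lie algebra of $T^2$ is nowhere vanishing.

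\begin{thm}\label{thm:main}
Let $\cS$ be a simply connected 3-Sasakian 7-manifold with $b_2(\cS)=k$, and let $K$ be a nowhere vanishing infinitesimal automorphism.
\begin{enumerate}
\item The orbifold $X$ admits a K\"ahler-Einstein metric. Hence the induced Sasakian structure on $M$ deforms to a quasi-regular Sasaki-Einstein structure.
\item $M$ is diffeomorphic to $\#(2k+1)(S^2\times S^3)$.
\item The correspondence is invertible. Either the complex orbifold $X$ or the Sasaki-Einstein manifold $M$ determines $\cS$ up to isomorphism. Moreover, $X$ is toric if and only if $\cS$ is.
\end{enumerate}
\end{thm}

The hypothesis on $K$ is necessary, since $M$ is singular at every zero of $K$. The theorem covers infinitely many non-toric $\cS$ for each $k\geq 3$ (Corollary~\ref{cor:xpl}). In higher dimensions we have the following.

\begin{thm}\label{thm:high}
Let $\cS$ be a simply connected toric 3-Sasakian manifold of dimension $4n-1$, $n\geq 3$, and let $K$ be a nowhere vanishing element of the Lie algebra of $T^n$. Then $X$ admits a K\"ahler-Einstein metric, and $M$ is a simply connected quasi-regular Sasaki-Einstein $(4n-3)$-manifold with $b_2(M)=b_2(\cS)$. One can recover $\cS$ from $M$ with its $T^n$-action.
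\end{thm}

Toric Sasaki-Einstein metrics are well understood through the work of A. Futaki, H. Ono and G. Wang~\cite{FOW}, and there are infinitely many on every $\#m(S^2\times S^3)$~\cite{CFO}. That theory does not apply here, because in general the torus acting on $X$ has no open orbit. Existence criteria for symmetric varieties with smaller tori are due to H. S\"u\ss~\cite{Su} and J. Cable~\cite{Ca}. Our proof of Theorem~\ref{thm:main}(i) uses instead A. Nadel's connectedness theorem~\cite{Na}, the real structure of $\cZ$, and the twistor lines lying in $X$. The idea of rebuilding $\cS$ from a hyperk\"ahler reduction, used for (iii), is that of the correspondence of A. Haydys~\cite{Hay}. Theorem~\ref{thm:high} is reduced to an estimate for a hyperplane arrangement of the kind studied by K. Fujita~\cite{Fu2}.

The two theorems suggest that $M$ admits a Sasaki-Einstein metric whenever $K$ is nowhere vanishing, in every dimension. We have not been able to prove or disprove this for non-toric $\cS$ with $n\geq 3$.

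Section~\ref{sec:sub} collects the properties of $M$ which hold in all dimensions. The three parts of Theorem~\ref{thm:main} are proved in sections~\ref{sec:Einst}, \ref{sec:top} and~\ref{sec:inv}. Section~\ref{sec:xpl} gives the non-toric examples, and section~\ref{sec:high} proves Theorem~\ref{thm:high}. Background on Sasakian geometry, orbifolds and V-bundles can be found in~\cite{BG}.

\section{Sasakian submanifolds}\label{sec:sub}

\subsection{The cone and the moment map}

The cone $C=\R_+\times\cS$ is hyperk\"ahler, with complex structures $I_a$ and K\"ahler forms $\omega_a$. We identify $\cS$ with $\{r=1\}$. Holomorphic always refers to $I=I_1$, and we put $\omega_c=\omega_2+i\omega_3$ and $d^c=i(\bar\partial-\partial)$.

The fields $r\partial_r$ and $\xi_a=I_a r\partial_r$ generate a locally free action of $\Ha^*$. Its orbit maps $q\mapsto qx$ are holomorphic, where $\Ha\cong\C^2$ by left multiplication. The elements of $\C^*\subset\Ha^*$ are called \emph{dilations}, and \emph{degree} means weight under dilations. With $\rho=r^2/4$ and $\alpha_a=\frac12r^2\eta^a$ one has
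\begin{equation}\label{eq:alpha}
\omega_a=d\alpha_a,\qquad \alpha_a=\tfrac12\iota_{r\partial_r}\omega_a,\qquad \alpha_1=d^c\rho,\qquad \alpha_a(\xi_b)=2\rho\,\delta_{ab}.
\end{equation}
The triple $(\alpha_a)$ transforms under $\Ha^*$ as $\operatorname{Im}\Ha$ does under $v\mapsto qv\bar q$.

An infinitesimal automorphism $K\neq0$ commutes with $\Ha^*$. Its moment map $\mu:C\to\R^3$ is given by $\mu_a=\alpha_a(K)$, and $d\mu_a=-\iota_K\omega_a$. The function $f=\mu_2+i\mu_3$ is holomorphic of degree 2, so it is a section of $\bL$. Set
\[ Y=f^{-1}(0),\qquad Q=\mu^{-1}(0)\cap\cS,\qquad M_\pm=M\cap\{\pm\mu_1\geq0\}.\]
Thus $Y$ is the cone over $M$ and $X=Y/\C^*$. The element $j\in\Ha^*$ acts by an anti-holomorphic isometry $\sigma$, which preserves $Y$ and $K$ and reverses the sign of $\mu_1$.

\begin{prop}\label{prop:fano}
$Y$ is nonsingular if and only if $K$ is nowhere vanishing. In this case $M$ is a connected quasi-regular Sasakian submanifold, and $Y$ has a $K$-invariant holomorphic volume form $\Omega$ of degree $2n-2$. In particular $M$ is spin, and $X$ is a Fano orbifold with $(2n-2)d\eta^1\in2\pi c_1(X)$.
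\end{prop}
\begin{proof}
Since $df=-\iota_K\omega_c$, the critical points of $f$ are the zeros of $K$. They form a complex submanifold contained in $Y$. The Hessian $-\omega_c(\nabla_\cdot K,\cdot)$ of $f$ is nondegenerate on its normal bundle, which has rank at least 2. So $Y$ is singular there.

Suppose $K$ has no zeros. The ample divisor $X$ is nonempty and connected, hence so is $M$. Take $\Omega$ to be the Poincar\'e residue of $\omega_c^n/f$. Then $r^{4-4n}\Omega\wedge\bar\Omega$ is invariant under dilations. It defines a volume form on $X$ with Ricci form $(2n-2)dd^c\log r=(2n-2)d\eta^1$.
\end{proof}

From now on $K$ is nowhere vanishing. A K\"ahler-Einstein metric on $X$ then gives, by a transversal deformation and a homothety, a Sasaki-Einstein structure on $M$. Its complex cone is $Y$ and its Reeb field is $\frac{2n-1}{2n-2}\xi_1$.

\subsection{A decomposition of $M$}

\begin{prop}\label{prop:halves}
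$Q$ is nonempty and connected. The $M_\pm$ are connected manifolds with boundary $Q$, and $\pi_1(M_\pm)\cong\pi_1(\cS)$. If $\cS$ is simply connected, then so is $M$, and $H_2(M_\pm,\Z)\cong H_2(\cS,\Z)$.
\end{prop}
\begin{proof}
The forms $d\mu_a$ are orthogonal of length $|K|$, and they annihilate $\partial_r$ along $Q$. So $Q$ has codimension 3 in $\cS$, with trivial normal bundle, and it is the common boundary of $M_+$ and $M_-=\sigma(M_+)$. It is nonempty because $M$ is connected.

The map $\mu/|\mu|:\cS\setminus Q\to S^2$ is $Sp(1)$-equivariant. It is therefore a fiber bundle, with fiber the interior of $M_+$. A small sphere linking $Q$ maps to $S^2$ with degree $\pm1$, so the homotopy sequence splits. Thus $M_+$ is connected, and
\[\pi_1(M_+)\cong\pi_1(\cS\setminus Q)\cong\pi_1(\cS),\qquad \pi_2(\cS\setminus Q)\cong\pi_2(M_+)\oplus\Z,\]
where $\Z$ is generated by the linking sphere.

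As $X$ is Fano, $b_1(M)=b_1(X)=0$, and the Mayer-Vietoris sequence shows that $Q$ is connected. If $\cS$ is simply connected, then so is $M$ by van Kampen's theorem. Finally, $H_2(\cS,\Z)$ is the quotient of $H_2(\cS\setminus Q,\Z)$ by the class of the linking sphere, so the last claim follows from the Hurewicz theorem.
\end{proof}

\section{Einstein equation}\label{sec:Einst}

We use the following form of the continuity method.

\begin{thm}[Nadel~\cite{Na}, Demailly-Koll\'ar~{\cite[\S6]{DK}}]\label{thm:nadel}
Let $X$ be a compact Fano orbifold of dimension $m$ with a K\"ahler form $\omega\in2\pi c_1(X)$. Let $G$ be a compact group of holomorphic and anti-holomorphic isometries. Suppose $X$ has no $G$-invariant K\"ahler-Einstein metric. Then there is a $G$-invariant $\omega$-plurisubharmonic function $\varphi\not\equiv-\infty$ with the following property. For every $\gamma\in(\frac{m}{m+1},1)$, the set of points near which $e^{-\gamma\varphi}$ is not integrable, in a uniformizing chart, is nonempty and connected.
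\end{thm}

In~\cite{DK} the group is taken to be holomorphic, but anti-holomorphic elements require no change. The function $\varphi$ is a limit of normalized solutions of Aubin's continuity equations. These solutions are unique for $t<1$, so they are invariant under isometries of either kind. The connectedness follows from Nadel's vanishing theorem $H^1(X,\mathcal{I}(\gamma\varphi))=0$.

\begin{proof}[Proof of Theorem~\ref{thm:main}(i)]
Take $\omega=2d\eta^1$, and let $G$ be the closure of the group generated by $\sigma$ and the flow of $K$. Suppose there is no K\"ahler-Einstein metric. Fix $\gamma\in(\frac23,1)$, and let $\varphi$ and $V\subset X$ be the function and the connected set in Theorem~\ref{thm:nadel}.

The function $\mu_1|_M$ descends to $X$ and is odd under $\sigma$. Since $V$ is connected and $\sigma$-invariant, $\mu_1$ vanishes somewhere on it. So there is an $x\in Q$ such that both $x$ and $jx$ lie over $V$.

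The function $\psi=\varphi+4\log r$ is plurisubharmonic on $Y$. Normalize Lelong numbers so that $\log|z|$ has Lelong number 1 at the origin. By Skoda's theorem $e^{-\gamma\psi}$ is integrable near any point where $\gamma\nu(\psi)<2$. Hence
\begin{equation}\label{eq:lelong}
\nu(\psi,x)>2\quad\text{and}\quad\nu(\psi,jx)>2.
\end{equation}

The whole orbit $\Ha^*x$ lies in $\mu^{-1}(0)\subset Y$. We claim that $\psi$ is not identically $-\infty$ on it. The manifold $\mu^{-1}(0)$ has real dimension 5, and along it $K$ is nonzero and orthogonal to the $\Ha^*$-orbits. So the images of $\Ha^*x$ under the flow of $K$ fill an open subset of $\mu^{-1}(0)$. This is a real hypersurface in $Y$, which cannot be polar. As $\psi$ is $K$-invariant, the claim follows.

Thus $q\mapsto\psi(qx)$ is a plurisubharmonic function on $\C^2\setminus\{0\}$ with
\[\psi(\lambda qx)=\psi(qx)+4\log|\lambda|,\qquad\lambda\in\C^*.\]
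Its Laplacian defines a positive measure on $\C P^1$ of total mass 4, whose atoms are the Lelong numbers. These do not decrease under restriction to a submanifold. By (\ref{eq:lelong}) the distinct points $[1]$ and $[j]$ each have mass greater than 2, which is a contradiction.
\end{proof}

\section{Topology of the 5-manifolds}\label{sec:top}

In this section and the next $n=2$. We call $K$ \emph{periodic} if it generates an effective action of $S^1=\R/2\pi\Z$.

\begin{lem}\label{lem:free}
Let $K$ be periodic. Then $S^1$ has finitely many non-free orbits on $M$, and it acts freely on $Q$. Moreover $Q=(Sp(1)\times S^1)/\Gamma$, where $\Gamma$ is finite and projects injectively to $Sp(1)$.
\end{lem}
\begin{proof}
There are finitely many isotropy groups. The fixed set in $C$ of a nontrivial one is a proper hyperk\"ahler submanifold invariant under $\Ha^*$. So it has real dimension 4 and is a finite union of $\Ha^*$-orbits. On it $K$ is a nonzero combination of the $\xi_a$, hence $\mu\neq0$. Each of these orbits meets $M$ where $\mu/|\mu|=(\pm1,0,0)$, that is, in finitely many circles.

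The group $Sp(1)\times S^1$ acts locally freely on the connected 4-manifold $Q$, hence transitively. The stabilizer $\Gamma$ meets $S^1$ trivially.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(ii)]
Perturbing $K$ slightly in the Lie algebra of the closure of its flow changes $M$ by an isotopy. So, after scaling, we may assume that $K$ is periodic. By Lemma~\ref{lem:free}, $Q$ has the rational homology of $S^3\times S^1$. Proposition~\ref{prop:halves} and the Mayer-Vietoris sequence give
\[0\to H_2(M_+,\Q)\oplus H_2(M_-,\Q)\to H_2(M,\Q)\to H_1(Q,\Q)\to0.\]
Therefore $b_2(M)=2k+1$.

We next show that there is no torsion (cf.~\cite{Ko}). Let $M'$ be $M$ with invariant open tubular neighborhoods of the non-free orbits removed. These orbits have codimension 4, so $M'$ is simply connected and $H_2(M',\Z)\cong H_2(M,\Z)$. The quotient $B=M'/S^1$ is a compact simply connected 4-manifold, possibly with boundary. Hence $H^2(B,\Z)$ and $H^3(B,\Z)\cong H_1(B,\partial B;\Z)$ are torsion free. The Gysin sequence
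\[0\to H^3(B,\Z)\to H^3(M',\Z)\to H^2(B,\Z)\]
shows that $H^3(M',\Z)$ is torsion free, and so is $H_2(M',\Z)$.

Thus $M$ is simply connected and spin with $H_2(M,\Z)\cong\Z^{2k+1}$. Smale's classification~\cite{Sm} gives the diffeomorphism.
\end{proof}

\section{The inverse correspondence}\label{sec:inv}

\subsection{Reductions of the cone}

Let $K$ be periodic, and let $y_s$ denote the flow of $-IK$ on $Y$. Together with $K$ it generates a holomorphic action of a group $\C^*_K\cong\C^*$. The function $h(s)=\rho(y_s)$ satisfies
\[h'=\mu_1,\qquad h''=|K|^2\geq ch\]
for a constant $c>0$. So at each end of $\R$ it tends either to $0$ or to $\infty$.

Let $Y^+$ be the set of $y$ for which $h\to\infty$ as $s\to+\infty$, and let $Y^0\subset Y^+$ be the set for which $h\to\infty$ at both ends. These sets are open. They depend only on the actions of $\C^*_K$ and the dilations, because any two positive continuous functions of the same homogeneity are comparable. For $y\in Y^+$ the derivative $h'$ takes each positive value exactly once, and for $y\in Y^0$ it takes each real value exactly once. Therefore, with $P=\mu^{-1}(1,0,0)$,
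\[N:=Y^+/\C^*_K=P/S^1,\qquad N_0:=Y^0/\C^*_K=\mu^{-1}(0)/S^1=\Ha^*/\Gamma.\]
Here $N$ is a connected hyperk\"ahler orbifold containing $N_0$ as an open set, and $\Gamma$ acts on $\Ha=\C^2$ as a subgroup of $SU(2)$. The form $\omega_c|_Y$ descends to $N$, and on $N_0$ it is the standard flat form.

Following~\cite{BiGa}, define
\[u_\tau(y)=\inf_s\bigl(\rho(y_s)-\tau s\bigr).\]
The infimum is attained at the point $s=s_\tau(y)$ where $\mu_1=\tau$. So $u_\tau(y)$ is smooth on $\R_{>0}\times Y^+$ and on $\R\times Y^0$, and
\begin{equation}\label{eq:u}
u_\tau(y_t)=u_\tau(y)+\tau t,\qquad u_{|\lambda|^2\tau}(\lambda y)=|\lambda|^2u_\tau(y),\qquad \partial_\tau u_\tau=-s_\tau.
\end{equation}
Along $\{\mu_1=\tau\}$ the functions $u_\tau$ and $\rho$ agree to first order, so $d^cu_\tau=\alpha_1$ there. Hence $dd^cu_\tau$ descends to the K\"ahler form of the hyperk\"ahler reduction at level $(\tau,0,0)$, and
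\begin{equation}\label{eq:MA}
(dd^cu_\tau)^2=\tfrac12\,\omega_c\wedge\bar\omega_c.
\end{equation}

The function $u_0$ is defined and upper semicontinuous on all of $Y$. It vanishes outside $Y^0$, and on $N_0$ it equals $|q|^2/4$. A divergent sequence in $P$ has the form $\lambda_iy_i$ with $y_i\in M$, $\lambda_i\to\infty$ and $\mu_1(y_i)=\lambda_i^{-2}$. The $y_i$ then approach $Q$, so $u_0\to\infty$. Thus a divergent sequence in $N$ eventually lies in $N_0$ and has $|q|\to\infty$.

Let $\Aut(Y)$ be the linear algebraic group of biholomorphisms of $Y$ which commute with dilations.

\begin{lem}\label{lem:rank}
If $\Gamma$ is abelian, then $\cS$ is toric. If $\Gamma$ is not abelian, then the dilations and $\C^*_K$ generate a maximal torus of $\Aut(Y)$.
\end{lem}
\begin{proof}
An abelian $\Gamma$ preserves a nonzero quadratic polynomial on $\C^2$. This gives a $K$-invariant holomorphic function $H$ of degree 2 on $Y^0$, bounded by a multiple of $u_0$. Its extension by zero is continuous on $Y$, and holomorphic by Rad\'o's theorem. Since $H^1(\cZ,\mathcal{O})=0$, there is an exact sequence
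\[0\to\C f\to H^0(\cZ,\bL)\to H^0(X,\bL)\to0.\]
So the $K$-invariant part of $H^0(\cZ,\bL)$ has dimension at least 2. The moment map identifies $H^0(\cZ,\bL)$ with the complexified Lie algebra of $\Aut(\cS)$ (see~\cite{vC1}). Hence $K$ lies in the Lie algebra of a 2-torus.

Now let $\Gamma$ be non-abelian. A torus in $\Aut(Y)$ containing $\C^*_K$ acts on $N_0$. Its elements lift to maps of $\C^2\setminus\{0\}$ commuting with scalars, and these are linear. By connectedness the lifts can be chosen to centralize $\Gamma$, so they are scalars by Schur's lemma. After composing with a dilation, an element therefore acts on each fiber of $Y^0\to N_0$ through a holomorphic map $N_0\to\C^*_K$ of degree 0. Such a map is constant.
\end{proof}

\subsection{Recovering $\cS$}

\begin{proof}[Proof of Theorem~\ref{thm:main}(iii)]
Since $M$ is simply connected, $Y$ is the universal cover of the canonical V-bundle of $X$ minus its zero section. So each of $X$ and $M$ determines $Y$ with its dilations.

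If $\cS$ is toric, then $X$ is toric~\cite{vC1}. If $\cS$ is not toric, then $K$ is periodic after scaling, and Lemma~\ref{lem:rank} shows that $\Gamma$ is non-abelian and that $X$ is not toric. In the toric case $\cS$ is recovered from $X$ and its torus action by~\cite[Theorem 1.1]{vC1}, and the torus is unique up to conjugacy.

It remains to consider non-toric $(\cS,K)$ and $(\cS',K')$, with $K$ and $K'$ periodic, together with an identification $Y=Y'$ commuting with dilations. We adjust this identification several times.

Maximal tori of $\Aut(Y)$ are conjugate, so we may assume that the two tori of Lemma~\ref{lem:rank} coincide. The forms $\Omega$ and $\Omega'$ are proportional. Each of $K$ and $K'$ generates the circle in this torus which preserves them, so $K'=\pm K$. Changing the sign of $K'$ does not change $Y'$, so we may take $K'=K$.

Now $Y^+$, $Y^0$, $N$ and $N_0$ are the same for both structures. As in Lemma~\ref{lem:rank}, the two descriptions of $N_0$ as a quotient of $\C^2\setminus\{0\}$ differ by a linear map. So $\omega_c'$ is a constant multiple of $\omega_c$ on $Y$, and after a dilation $\omega_c'=\omega_c$. Both $u_0$ and $u_0'$ are $\Gamma$-invariant Hermitian forms on $\C^2$. By Schur's lemma and (\ref{eq:MA}) they are equal.

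By (\ref{eq:u}) the difference $w_\tau=u_\tau-u'_\tau$ is invariant under $\C_K^*$, and by (\ref{eq:MA})
\begin{equation}\label{eq:lin}
(dd^cu_\tau+dd^cu'_\tau)\wedge dd^cw_\tau=0.
\end{equation}
Differentiate at $\tau=0$, using $w_0=0$. This shows that $\partial_\tau w_\tau|_{\tau=0}$ is harmonic on $\Ha^*/\Gamma$. It is invariant under dilations, so it equals a constant $b$. Uniformly for $|q|=1$ we then have
\[w_1(\lambda q)=\lambda^2w_{\lambda^{-2}}(q)\longrightarrow b\qquad\text{as }\lambda\to+\infty.\]
So $w_1$ tends to $b$ at infinity on $N$. The maximum principle for the elliptic equation (\ref{eq:lin}) gives $w_1\equiv b$.

Composing the identification with a map $y\mapsto y_t$, we may assume that $b=0$. Then $u_\tau=u'_\tau$ for all $\tau>0$. By (\ref{eq:u}), $P$ is the zero set of $\partial_\tau u_\tau|_{\tau=1}$, so $P=P'$. Along $P$ we have $\rho=u_1=\rho'$ and $\alpha_1=d^cu_1=\alpha_1'$. By (\ref{eq:alpha}) and $\omega_c=\omega_c'$, the forms $\alpha_2,\alpha_3$ also agree with $\alpha_2',\alpha_3'$ on $P$.

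Since $\Ha^*$ acts transitively on $\R^3\setminus\{0\}$ with stabilizer $U(1)$,
\[C\setminus\mu^{-1}(0)=\Ha^*\times_{U(1)}P=C'\setminus{\mu'}^{-1}(0).\]
At a point of $P$ the tangent space is spanned by $TP$, $r\partial_r$ and the $\xi_a$. On all of these $\alpha_a=\alpha_a'$, by the above and (\ref{eq:alpha}). By equivariance $\alpha_a=\alpha'_a$ and $\rho=\rho'$ everywhere. The forms $\omega_a=d\alpha_a$ determine the hyperk\"ahler structure, so we have an isomorphism $\cS\setminus Q\cong\cS'\setminus Q'$. Removing a submanifold of codimension 3 does not change distances. Hence the isomorphism extends to an isometry $\cS\cong\cS'$, which preserves the $\eta^a$ by continuity.
\end{proof}

\section{Examples}\label{sec:xpl}

Non-toric examples come from the quotients of K. Galicki and T. Nitta~\cite{GN} (see also~\cite{Fo}). Let $\Gamma\subset SU(2)$ be finite and non-abelian, with root system of type $D_l$ or $E_l$. P. Kronheimer~\cite{Kr} constructs a compact connected group $G\subset Sp(|\Gamma|)$ whose hyperk\"ahler moment map $\nu$ on $\Ha^{|\Gamma|}$ has the following properties.
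\begin{enumerate}
\item $G$ acts freely on $\nu^{-1}(0)\setminus\{0\}$, with quotient $\Ha^*/\Gamma$.
\item The characters of $G$ form the weight lattice. Suppose $\chi$ is a regular weight and $0\neq\zeta\in\R^3$. Then $G$ acts freely on $\nu^{-1}(\chi\otimes\zeta)$, and the quotient $N$ is diffeomorphic to the minimal resolution of $\C^2/\Gamma$.
\item The first Chern classes of the associated line bundles identify the weight lattice with $H^2(N,\Z)$, and the square of $\chi$ is $-|\chi|^2$ (see~\cite{KN}).
\end{enumerate}

Fix a primitive regular weight $\chi$. The moment map of $\ker\chi$ vanishes exactly on $\nu^{-1}(\chi\otimes\R^3)$, and $G$ acts freely on this set away from the origin. So the 3-Sasakian reduction of the unit sphere by $\ker\chi$ is a smooth 7-manifold $\cS_{\Gamma,\chi}$, on which the circle $G/\ker\chi$ acts freely.

In this case $P$, which is diffeomorphic to the interior of $M_+$, is the circle bundle over $N$ with primitive Euler class $\pm\chi$. It is simply connected, with $b_2=l-1$. By Proposition~\ref{prop:halves} the same holds for $\cS_{\Gamma,\chi}$. By Lemma~\ref{lem:rank} the surface $X$ is not toric. The cone $Y$ determines $\pm K$, and so it determines $|\chi|^2$, which takes infinitely many values. Taking $\Gamma$ of type $D_{k+1}$ gives the following.

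\begin{cor}\label{cor:xpl}
For every $k\geq3$, Theorem~\ref{thm:main} applies to infinitely many non-toric 3-Sasakian 7-manifolds with $b_2=k$. They give infinitely many distinct non-toric quasi-regular Sasaki-Einstein structures on $\#(2k+1)(S^2\times S^3)$.
\end{cor}

\section{Higher dimensional examples}\label{sec:high}

\subsection{The coordinate ring}

Let $\cS$ and $K$ be as in Theorem~\ref{thm:high}. By R. Bielawski~\cite{Bie}, $\cS$ is the reduction of $S^{4d-1}\subset\Ha^d$ by a subtorus $T'\subset T^d$ with nondegenerate weight matrix. Let $\Lambda\subset\Z^d$ be the character lattice of $T=T^d/T'$, and let $\ell_1,\ldots,\ell_d$ be the coordinate functions on $\Lambda_\C$. Nondegeneracy means that any $n$ of them are independent.

In complex coordinates $(z,w)$ on $\Ha^d$, the complex moment map equations for $T'$ say that $x=(z_iw_i)$ lies in $\Lambda_\C$. The function $f$ is a constant multiple of $\langle x,K\rangle$. Let $W\subset\Lambda_\C$ be the hyperplane $\langle x,K\rangle=0$. For $u\in\Lambda$ put
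\[|u|=\sum_i|u_i|,\qquad s_u=\prod_iz_i^{\max(u_i,0)}w_i^{\max(-u_i,0)}.\]
The variety $C\cup\{0\}$ is the affine quotient by $T'_\C$ of the complex level set~\cite{BD}, and it is Cohen-Macaulay. The hypersurface $Y\cup\{0\}$ has an isolated singularity, so it is normal. Its coordinate ring is
\begin{equation}\label{eq:ring}
R=\bigoplus_{u\in\Lambda}s_u\,\C[W].
\end{equation}
Here $s_u$ has degree $|u|$, and the linear forms on $W$ have degree 2.

\begin{lem}\label{lem:genpos}
Any $n-1$ of the $\ell_i$ are independent on $W$. So they define a simple normal crossing divisor in $\PP(W)\cong\C P^{n-2}$.
\end{lem}
\begin{proof}
Regard the $\ell_i$ as the generators in $T$ of the coordinate circles. If the lemma fails, then $K$ lies in the span of $\{\ell_i:i\in J\}$ for some $J$ with $|J|=n-1$. Choose $0\neq x\in\Lambda_\R$ with $x_i=0$ for $i\in J$. Then $z_i=w_i=\sqrt{x_i}$ defines a point of $C$ fixed by the circles indexed by $J$, and $K$ vanishes there.
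\end{proof}

\begin{lem}\label{lem:mean}
Let $c_i$ be the mean of $|u_i|$ for the probability measure on $\Lambda_\R$ proportional to $e^{-|u|}du$. Then $c_i\leq1$.
\end{lem}
\begin{proof}
The density of $u_i$ is proportional to $e^{-|t|}g(t)$, where $g(t)$ is the integral of $\exp(-\sum_{j\neq i}|u_j|)$ over $\{u_i=t\}$. The function $g$ is even, and it is log-concave by Pr\'ekopa's theorem. So it is nonincreasing in $|t|$. Hence $c_i$ is at most the mean of $|t|$ for the density $\frac12e^{-|t|}$, which is 1.
\end{proof}

\subsection{Existence of the metric}

Regard the orbifold $X$ as a log Fano pair $(X,\Delta)$, so that $-(K_X+\Delta)=(n-1)\bL$. A prime divisor $E$ over $X$ defines a valuation $v$ on $R$, given on homogeneous elements by the order of vanishing along $E$. Its log discrepancy $A(v)$ on $Y$ equals that of $E$ for $(X,\Delta)$. Its expected vanishing order is
\[S(v)=\lim_{m\to\infty}\frac{2n-2}{m\dim R_m}\sum_jv(g_j),\]
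where $m$ is sufficiently divisible and $\{g_j\}$ is a basis of the degree $m$ part $R_m$ compatible with the filtration by $v$.

\begin{thm}[\cite{Fu1,Li,LWX,CS}]\label{thm:crit}
Suppose that $A(v)\geq S(v)$ for every $T$-invariant $E$, with equality only when $\ord_E$ is induced by a one-parameter subgroup of $T_\C$. Then $X$ has an orbifold K\"ahler-Einstein metric.
\end{thm}

Indeed, by~\cite{Fu1,Li} the Futaki invariant of a special degeneration is a positive multiple of $A-S$ for the corresponding divisor. So the hypothesis gives $T$-equivariant K-polystability, which is K-polystability by~\cite{LWX}. The metric is provided by~\cite{CS}, applied to the isolated singularity $Y\cup\{0\}$.

\begin{proof}[Proof of Theorem~\ref{thm:high}]
Let $v$ come from a $T$-invariant divisor. Let $\bar v$ be its restriction to the function field of $\PP(W)$, and let $b$ be the least value of $v$ on linear forms on $W$. For a homogeneous polynomial $g$ of order $p$ on $W$ we have $v(g)=pb+\bar v(g)$, where $\bar v(g)$ is the order of vanishing of $g$ as a section of $\mathcal{O}(p)$.

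Now $s_u=z^u\prod_i\ell_i^{(|u_i|-u_i)/2}$, and $v(z^u)$ is linear in $u\in\Lambda$. So there is a linear function $a$ on $\Lambda$ with
\begin{equation}\label{eq:val}
v(s_ug)=a(u)+\frac b2\,(|u|+2p)+\frac12\sum_i|u_i|\,\bar v(\ell_i)+\bar v(g).
\end{equation}

We first compute $A(v)$. Choose coordinates $y_0,\ldots,y_{n-2}$ on $W$ with $v(y_0)=b$. Let $t_1,\ldots,t_n$ be the functions $z^u$ for $u$ in a basis of $\Lambda$. Up to a constant, $\omega_c=\sum dx_i\wedge d\log z_i$. So $\Omega$ is a constant multiple of
\[y_0^{n-1}\,d\Bigl(\frac{y_1}{y_0}\Bigr)\wedge\cdots\wedge d\Bigl(\frac{y_{n-2}}{y_0}\Bigr)\wedge\frac{dy_0}{y_0}\wedge\frac{dt_1}{t_1}\wedge\cdots\wedge\frac{dt_n}{t_n}.\]
Being invariant under $T$ and the dilations, $v$ is the monomial extension of $\bar v$ in the variables $y_0,t_1,\ldots,t_n$. The logarithmic factors therefore contribute nothing to the log discrepancy, and
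\begin{equation}\label{eq:A}
A(v)=(n-1)b+A(\bar v),
\end{equation}
where $A(\bar v)$ is the log discrepancy on $\PP(W)$.

Next we compute $S(v)$. The space $R_m$ is the sum of the pieces of (\ref{eq:ring}) with $|u|+2p=m$, and the dimension of such a piece is $\binom{p+n-2}{n-2}$. So in the limit $u/m$ is distributed on the unit ball of $\Lambda_\R$ with density proportional to $(1-|u|)^{n-2}$. The radial variable has mean $n/(2n-1)$. The angular mean of $|u_i|/|u|$ is $c_i/n$, since $|u|$ has mean $n$ for the measure of Lemma~\ref{lem:mean}. Thus the limiting means of $u/m$, $|u_i|/m$ and $p/m$ are respectively
\[0,\qquad\frac{c_i}{2n-1},\qquad\frac{n-1}{2(2n-1)}.\]
Let $S_0$ be the expected vanishing order of $\bar v$ for $\mathcal{O}(1)$. Averaging (\ref{eq:val}) gives
\begin{equation}\label{eq:S}
S(v)=(n-1)b+\frac{n-1}{2n-1}\Bigl(\sum_ic_i\,\bar v(\ell_i)+(n-1)S_0\Bigr).
\end{equation}

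By Lemmas~\ref{lem:mean} and~\ref{lem:genpos},
\[\sum_i c_i\,\bar v(\ell_i)\leq\sum_i\bar v(\ell_i)\leq A(\bar v).\]
Since $\C P^{n-2}$ is K-semistable, we also have $(n-1)S_0\leq A(\bar v)$. Hence (\ref{eq:A}) and (\ref{eq:S}) yield
\[A(v)-S(v)\geq\frac{A(\bar v)}{2n-1}.\]
The right side is positive unless $\bar v$ is trivial. In that case (\ref{eq:val}) shows that $\ord_E$ is induced by a one-parameter subgroup of $T_\C$. Theorem~\ref{thm:crit} now gives the K\"ahler-Einstein metric.

Proposition~\ref{prop:halves} shows that $M$ is simply connected. As $\dim_\C\cZ\geq5$, the Lefschetz hyperplane theorem with rational coefficients gives $b_2(X)=b_2(\cZ)$, so $b_2(M)=b_2(\cS)$.

Finally, $M$ with its $T$-action determines the norm $|u|$ on $\Lambda$, since by (\ref{eq:ring}) it is the least degree of a function of weight $u$. The $\ell_i$ are pairwise non-proportional. So the hyperplanes along which $|u|=\sum|\ell_i(u)|$ is not smooth, and the jumps of its differential across them, determine the $\pm\ell_i$. This determines $\Lambda\subset\Z^d$ up to permutations and sign changes of the coordinates, and hence it determines $\cS$.
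\end{proof}

\end{document}
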